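\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[KdV equation]{KdV equation with step-type initial data:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rybkin's theorem that the Dyson determinant formula
solves the KdV equation for initial data which are bounded from below and decay
at $+\infty$ only. The invertibility of the underlying operator, previously the
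hardest step, follows from translating a null vector. The argument also lowers
the required decay from $O(x^{-\alpha})$ with $\alpha>4$ to $\alpha>13/4$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How much does one have to know about the initial profile $q$ at infinity in
order to solve the \emph{KdV equation}
\begin{equation}\label{KdV}
\begin{cases}
\partial_t u-6u\partial_x u+\partial_x^3u=0\\
u(x,0)=q(x)
\end{cases}
\end{equation}
by the \emph{inverse scattering transform} (IST)? The method of
Gardner-Greene-Kruskal-Miura \cite{GGKM} asks for rapid decay on both sides.
Cohen-Kappeler \cite{CK87} showed that smoothness of $q$ can be traded for
decay at $+\infty$. Rybkin \cite{Ryb18}, building on his work with Grudsky
\cite{GR15}, proved that at $-\infty$ a lower bound is all that is needed. This
note gives a simpler proof of his theorem, under the following assumption.

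\begin{condition}\label{Cond}
The function $q$ is real and locally bounded, and
\begin{enumerate}
\item $q\geq-h^2$ on $\R$ for some $h>0$;
\item $q(x)=O(x^{-\alpha})$ as $x\to+\infty$ for some $\alpha>13/4$.
\end{enumerate}
\end{condition}

In \cite{Ryb18}, where $\alpha>4$, such profiles are called \emph{step-type}.
The operator $\mathbb{L}_q=-\partial_x^2+q$ then has a right reflection
coefficient $R$ and a measure $\rho$ that replaces the norming constants (see
Subsection \ref{scattering}). They enter the Hankel operator
$\HH(\varphi_{x,t})$ through its symbol
\begin{equation}\label{symbol}
\varphi_{x,t}(k)=\xi_{x,t}(k)R(k)+\int_0^h\frac{\xi_{x,t}(is)\,d\rho(s)}{s+ik},
\qquad \xi_{x,t}(k)=e^{i(8k^3t+2kx)}.
\end{equation}
We call a solution $u$ \emph{classical} if
\begin{equation}\label{jet}
u,\quad\partial_xu,\quad\partial_x^2u,\quad\partial_x^3u,\quad\partial_tu
\end{equation}
exist and are continuous for $x\in\R$, $t>0$.

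\begin{theorem}[Main Theorem]\label{MainThm}
Assume Hypothesis \ref{Cond}. For $x\in\R$ and $t>0$ the operator
$\HH(\varphi_{x,t})$ is trace class, $1+\HH(\varphi_{x,t})$ is positive and
invertible, and
\begin{equation}\label{det}
u(x,t)=-2\partial_x^2\log\det\left(1+\HH(\varphi_{x,t})\right)
\end{equation}
is a classical solution of the KdV equation. The solution $u_b$ of \eqref{KdV}
with the truncated data $q_b=q\mathbf{1}_{[b,\infty)}$ is classical as well,
and is given by \eqref{det} with the scattering data of $q_b$. As
$b\to-\infty$, $u_b\to u$ together with the derivatives \eqref{jet}, uniformly
on compact subsets of $\R\times(0,\infty)$.
\end{theorem}

Since $q_b\in L^2(\R)$, the solution $u_b$ is singled out, as in \cite{Ryb18},
by Bourgain's well-posedness theorem \cite{Bou}.

Let us recall what the earlier proofs involve. In \cite{Ryb18} the coefficient
$R$ is split into an analytic part and the reflection coefficient of a
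half-line potential. The first is treated by deforming a contour across the
negative spectrum, the second by the results of \cite{CK87}, and trace norms
are estimated by the Adamyan-Arov-Krein theory. The invertibility of
$1+\HH(\varphi_{x,t})$, described there as the most difficult point, is
imported from \cite{GR15}. The trouble is that $|R|=1$ may hold almost
everywhere, so that the textbook argument fails. Already for data supported on
a left half-line, this case was settled in \cite{GR11} by a Blaschke
factorization of $\xi_{x,t}$ and the Devinatz-Widom theorem. Grudsky-Rybkin
\cite{GR20} later covered locally integrable, essentially semibounded $q$ with
$\int^\infty x^{5/2}|q|<\infty$, using pseudoanalytic continuation and Peller's
description of trace class Hankel operators. For data decaying exponentially at
$+\infty$, Quastel-Rodriguez \cite{QR} have recently obtained a positive
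tau-function as an expectation over the Airy line ensemble.

Our proof is one passage to the limit from $C_0^\infty$ data. It rests on three
observations.
\begin{itemize}
\item A null vector of $1+\HH(\varphi_{x,t})$ produces, by translation,
infinitely many null vectors at a smaller $x$. Compactness forbids this
(Proposition \ref{shift}).
\item The Marchenko kernel evolves by convolution with the Airy function. Its
left part is controlled by $|R|\le1$ and the mass of $\rho$ alone (Proposition
\ref{bounds}). Weak convergence of the scattering data is therefore enough.
\item The first logarithmic derivative of the determinant is a matrix element
of the resolvent. The remaining derivatives need no trace norms (Proposition
\ref{dyson}).
\end{itemize}

The data $\{R,\rho\}$, the symbol \eqref{symbol}, and the idea of controlling
approximations through the $m$-function come from \cite{GR15,Ryb18}. For weak
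continuity of reflection coefficients see also Remling \cite{Rem}. Estimating
the Marchenko kernel as an Airy convolution goes back to
\cite{Mur,Sachs,CK87}, and Proposition \ref{dyson} is classical
\cite{Dyson,Poppe}. Translating a null vector is a familiar device for
convolution operators on an interval, but we have not seen it applied to the
Marchenko operator. No result of \cite{CK87,GR11,GR15,GR20,Ryb18} is used
below. We take for granted the facts listed in Subsection \ref{classical},
textbook Titchmarsh-Weyl theory, and standard properties of the Airy function.

Section \ref{sec2} recalls the classical IST and proves what we need about
Hankel operators. Section \ref{sec3} introduces the scattering data and shows
that they are weakly continuous. Section \ref{sec4} contains the estimates and
the proof of Theorem \ref{MainThm}, and Section \ref{sec5} comments on its
scope.

\section{The classical IST and Hankel operators}\label{sec2}

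We write $\langle x\rangle=1+|x|$ and
$\widehat v(k)=\int v(y)e^{2iky}dy$, so that
$\|\widehat v\|_2^2=\pi\|v\|_2^2$. All potentials are real.

\subsection{Classical facts}\label{classical}

\emph{The Jost solution} \cite[Section 2]{DT}. Let $p$ be locally integrable
with $\int^\infty x|p|<\infty$, and put $\eta(x)=\int_x^\infty|p|$,
$\gamma(x)=\int_x^\infty\eta$. For $\Im k\ge0$ the solution of
$\mathbb{L}_p\psi=k^2\psi$ asymptotic to $e^{ikx}$ at $+\infty$ is
\begin{equation}\label{jost}
\psi(x,k)=e^{ikx}\Big(1+\int_0^\infty B(x,y)e^{2iky}dy\Big).
\end{equation}
Here $B$ is real, $B(x,0)=\int_x^\infty p$, and
\begin{equation}\label{B}
|B(x,y)|\le e^{\gamma(x)}\eta(x+y),\qquad
|\partial_xB(x,y)+p(x+y)|\le e^{\gamma(x)}\eta(x)\eta(x+y).
\end{equation}

\emph{The IST for $p\in C_0^\infty(\R)$} \cite{GGKM,Tan,Mar}. The reflection
coefficient $R$ is a Schwartz function with $R(-k)=\overline{R(k)}$, and
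$\mathbb{L}_p$ has finitely many eigenvalues $-\kappa_j^2$. Let
$\rho=\sum_j\|\psi(\cdot,i\kappa_j)\|_2^{-2}\delta_{\kappa_j}$ and
\begin{equation}\label{F}
F(x,t)=\frac1\pi\int_\R\xi_{x,t}(k)R(k)\,dk+2\int\xi_{x,t}(is)\,d\rho(s).
\end{equation}
This function is real and smooth, decays rapidly with all derivatives as
$x\to+\infty$, and satisfies $\partial_tF=-\partial_x^3F$. The KdV equation
with data $p$ has a smooth global solution $u$ which is Schwartz in $x$. For
each $t\ge0$ the kernel $B$ of the potential $u(\cdot,t)$ solves the
\emph{Marchenko equation}
\begin{equation}\label{march}
B(x,y)+\int_0^\infty F(x+y+z,t)B(x,z)\,dz=-F(x+y,t),\qquad y\ge0.
\end{equation}
The operator on the left is positive and invertible on $L^2(0,\infty)$.

\emph{Well-posedness in $L^2$} \cite{Bou}. The problem \eqref{KdV} is globally
well-posed in $L^2(\R)$. In particular, if $p_n\in C_0^\infty$ and $p_n\to p$
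in $L^2$, then at each time the solutions with data $p_n$ converge in $L^2$ to
the solution with data $p$. We use this only to identify $u_b$.

\subsection{Hankel operators}

Let $H^2_\pm$ be the Hardy spaces of $\C^\pm$, let $\mathbb{P}_-$ be the
orthogonal projection of $L^2(\R)$ onto $H^2_-$, and let
$(\mathbb{J}g)(k)=g(-k)$. The Hankel operator with symbol $\varphi$ acts on
$H^2_+$ by $\HH(\varphi)g=\mathbb{JP}_-\varphi g$. The symbol \eqref{symbol}
satisfies $\mathbb{J}\varphi=\overline\varphi$ but may be unbounded at $k=0$.
The formula then defines a symmetric operator on those $g$ for which
$\varphi g\in L^2$, and $\HH(\varphi)$ is its closure.

We mostly work with the integral form. Let $X$ be the Banach space of real,
continuous, bounded, integrable functions on $[0,\infty)$ with the norm
$\|f\|_1+\|f\|_\infty$. For $f\in X$ set
\[
(\Gamma_fv)(y)=\int_0^\infty f(y+z)v(z)\,dz,\qquad v\in L^2(0,\infty).
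\]
This operator is selfadjoint, and $\|\Gamma_f\|\le\|f\|_1$ by Young's
inequality. It is Hilbert-Schmidt if $f$ has compact support, and hence compact
for all $f\in X$. The next statement is the key to the paper.

\begin{proposition}\label{shift}
Let $G:\R\to\R$ be such that $G_x:=G(x+\cdot)\in X$ and $1+\Gamma_{G_x}\ge0$
for every $x\in\R$. Then $1+\Gamma_{G_x}$ is invertible for every $x\in\R$.
\end{proposition}

\begin{proof}
After a shift of $G$ we may take $x=0$. For $v\in L^2(\R)$ vanishing near
$-\infty$ put
\[
(\mathbb{M}v)(y)=v(y)+\int_\R G(y+z)v(z)\,dz,\qquad y\in\R.
\]
A translation identifies the compression of $\mathbb{M}$ to $L^2(-c,\infty)$
with $1+\Gamma_{G_{-2c}}$. Each compression is therefore nonnegative and has a
finite-dimensional kernel.

If $1+\Gamma_{G_0}$ is not invertible, it has a null vector $v\neq0$, which we
extend by zero to $\R$. Then $\langle\mathbb{M}v,v\rangle=0$. A nonnegative
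operator annihilates every vector on which its quadratic form vanishes. Hence
$\mathbb{M}v=0$ on $(-c,\infty)$ for all $c>0$, that is, on the whole line.

The integral operator in $\mathbb{M}$ turns a shift by $\tau$ into a shift by
$-\tau$, so $\mathbb{M}$ commutes with the sum of these two shifts. Thus the
functions
\[
v_\tau=v(\cdot+\tau)+v(\cdot-\tau)\in L^2(-1,\infty),\qquad0<\tau<1,
\]
all satisfy $\mathbb{M}v_\tau=0$. They are linearly independent, because their
supports begin at the distinct points $\inf\operatorname{supp}v-\tau$. So the
compression to $L^2(-1,\infty)$ has an infinite-dimensional kernel, a
contradiction.
\end{proof}

For the trace norm a crude bound will do.

\begin{proposition}\label{trace}
If $f\in X\cap C^1$ and $f(\infty)=0$, then
$\|\Gamma_f\|_{\mathfrak S_1}\le\|\langle\cdot\rangle^2f'\|_2$.
\end{proposition}

\begin{proof}
The identity
\[
f(y+z)=-\int_0^\infty\big[\mathbf 1_{\{r>y\}}\langle r\rangle^{-3/2}\big]
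\big[\langle r\rangle^{3/2}f'(r+z)\big]\,dr
\]
writes $\Gamma_f$ as a product of two integral operators. The squares of their
Hilbert-Schmidt norms are at most $\frac12$ and
$\frac14\|\langle\cdot\rangle^2f'\|_2^2$.
\end{proof}

The set $X_0$ of those $f\in X$ for which $1+\Gamma_f$ is invertible is open.
Since $X$ embeds continuously in $L^2$, the function
\[
\Lambda(f)=-f(0)+\langle(1+\Gamma_f)^{-1}f,f\rangle
\]
is infinitely differentiable on $X_0$.

\begin{proposition}[Dyson formula]\label{dyson}
Let $p\in C_0^\infty$, let $u$ and $F$ be as in Subsection \ref{classical}, and
let $f=F(x+\cdot,t)$. Then
\[
2\partial_x\log\det(1+\Gamma_f)=\Lambda(f),\qquad u=-\partial_x\Lambda(f).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{trace}, $\partial_x\Gamma_f=\Gamma_{f'}$ in trace norm. We
have $\tr\Gamma_{f'}=\int_0^\infty f'(2y)\,dy=-f(0)/2$, and integration by
parts gives
$\Gamma_f\Gamma_{f'}+\Gamma_{f'}\Gamma_f=-\langle\cdot,f\rangle f$. Therefore
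\[
2\tr(1+\Gamma_f)^{-1}\Gamma_{f'}
=2\tr\Gamma_{f'}-\tr(1+\Gamma_f)^{-1}(\Gamma_f\Gamma_{f'}+\Gamma_{f'}\Gamma_f)
=\Lambda(f),
\]
which is the first formula. By \eqref{march},
$B(x,\cdot)=-(1+\Gamma_f)^{-1}f$. Setting $y=0$ in \eqref{march} now gives
$\Lambda(f)=B(x,0)=\int_x^\infty u(y,t)\,dy$, and the second formula follows.
\end{proof}

\section{Potentials of step type}\label{sec3}

Given $q$ as in Hypothesis \ref{Cond}, choose $M$ and then $a\ge1$ so that
$|q(x)|\le Mx^{-\alpha}$ for $x\ge a$ and $Ma^{2-\alpha}\le1/3$. Let $\Q$ be
the set of locally bounded $p$ such that
\[
p\ge-h^2\ \text{ on }\R,\qquad|p(x)|\le Mx^{-\alpha}\ \text{ for }x\ge a.
\]
It contains $q$ and every $q_b$. Convergence in $\Q$ will mean convergence in
$L^1_{\rm loc}(\R)$.

The set $\Q_0=\Q\cap C_0^\infty$ is dense in $\Q$. Indeed, if
$0\le\omega\in C_0^\infty(0,1)$ and $\int\omega=1$, then
\begin{equation}\label{mollify}
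p_n(x)=\int_0^1(p\mathbf 1_{[-n,n]})(x+y/n)\,\omega(y)\,dy
\end{equation}
belongs to $\Q_0$ and tends to $p$. If $p\in L^2$, it also tends to $p$ in
$L^2$.

For $p\in\Q$ and $x\ge a$ we have $\gamma(x)\le1/3$, so \eqref{B} yields
\begin{equation}\label{small}
\|B(x,\cdot)\|_1\le1/2,\qquad\|\partial_xB(x,\cdot)\|_1\le2\eta(x).
\end{equation}
By \eqref{jost}, $\psi(k):=\psi(a,k)$ therefore has no zeros in $\Im k\ge0$.

\subsection{The $m$-functions}\label{weyl}

We recall some Titchmarsh-Weyl theory \cite[Chapter 9]{Tes}. Being bounded from
below, $p\in\Q$ is in the limit point case at $\pm\infty$. For $\lambda\in\C^+$
let $\Psi_\pm$ be the solutions of $\mathbb{L}_p\Psi=\lambda\Psi$ which are
square integrable at $\pm\infty$. Then
\[
m_\pm(\lambda)=\pm\frac{\partial_x\Psi_\pm(a,\lambda)}{\Psi_\pm(a,\lambda)},
\qquad g=-\frac1{m_-+m_+}
\]
are \emph{Herglotz functions}, i.e.\ analytic maps of $\C^+$ into itself. In
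particular they have finite nontangential limits almost everywhere on $\R$. In
our case $m_+(k^2)=\partial_x\psi(a,k)/\psi(k)$ is continuous in $\Im k\ge0$,
and the constancy of the Wronskian of $\psi$ and $\overline\psi$ gives
\begin{equation}\label{imm}
\Im m_+(k^2)=k/|\psi(k)|^2,\qquad k>0.
\end{equation}

The function $g$ is the Green function of $\mathbb{L}_p$ at $(a,a)$. The
measure $\mu$ in its Herglotz representation is supported on the spectrum,
hence on $[-h^2,\infty)$, and has atoms only at eigenvalues. For $\lambda=0$
there are solutions asymptotic to $1$ and to $x$ at $+\infty$. So $0$ is not an
eigenvalue, and $\mu(\{0\})=0$.

\subsection{Scattering data}\label{scattering}

Put $A(k)=-2ik\,g(k^2)/\psi(k)^2$ for $k$ in the first quadrant. With $W$
denoting the Wronskian, the reflection coefficient is defined for almost every
$k>0$ by
\begin{equation}\label{R}
R=\frac{W(\overline\psi,\Psi_-)}{W(\Psi_-,\psi)}
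=-\frac{\overline\psi}{\psi}\cdot\frac{m_-+\overline{m_+}}{m_-+m_+}
=A-\frac{\overline\psi}{\psi},
\end{equation}
and $R(-k)=\overline{R(k)}$. The last equality in \eqref{R} follows from
\eqref{imm}. Since $\Im m_\pm\ge0$, we have $|R|\le1$.

The finite positive measure $\rho$ on $(0,h]$ is defined by
\begin{equation}\label{rho}
\int\phi\,d\rho=\int_{[-h^2,0)}
\frac{\phi(\sqrt{-\lambda})}{\psi(i\sqrt{-\lambda})^2}\,d\mu(\lambda).
\end{equation}
By Stieltjes inversion this reads $d\rho(s)=\pi^{-1}\Im A(is+0)\,ds$ in the
weak sense, which is the definition used in \cite{Ryb18} (where the origin is
moved to $a$). If $p\in\Q_0$, then
$\mu(\{-\kappa_j^2\})=\psi(i\kappa_j)^2\|\psi(\cdot,i\kappa_j)\|_2^{-2}$, and
we recover the data of Subsection \ref{classical}.

\begin{proposition}\label{weak}
If $p_n\to p$ in $\Q$, then $\int\phi R_n\to\int\phi R$ for all
$\phi\in L^1(\R)$, and $\int\phi\,d\rho_n\to\int\phi\,d\rho$ for all
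$\phi\in C[0,h]$.
\end{proposition}

\begin{proof}
The function $Y=e^{-ikx}\psi(x,k)$ solves
\[
Y(x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,p(y)Y(y)\,dy.
\]
The kernel is bounded by $(y-x)|p(y)|$, so the integral operator has norm at
most $1/3$ on $L^\infty(a,\infty)$. As $\int_a^\infty y|p_n-p|\,dy\to0$, this
equation and its $x$-derivative show that $\psi_n(k)\to\psi(k)$ and
$m_{+,n}(k^2)\to m_+(k^2)$ uniformly on compact subsets of $\Im k\ge0$.

For $\lambda\in\C^+$, the value $m_-(\lambda)$ lies in the Weyl disc of the
interval $[a-\ell,a]$. The center and radius of this disc depend continuously
on $p\in L^1(a-\ell,a)$, and the radius tends to $0$ as $\ell\to\infty$. Hence
$m_{-,n}\to m_-$ and $g_n\to g$ pointwise on $\C^+$.

Pointwise convergence of Herglotz functions implies vague convergence of their
measures, so $\mu_n\to\mu$ vaguely. All these measures live on $[-h^2,\infty)$
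and $\mu(\{0\})=0$. We can therefore pass to the limit in \eqref{rho}.

Next let $0<k_1<k_2$, and consider the rectangle $k_1\le\Re k\le k_2$,
$0\le\Im k\le1$. There $\Im m_+(k^2)$ is continuous and positive, so
\[
|A_n(k)|\le\frac{2|k|}{|\psi_n(k)|^2\,\Im m_{+,n}(k^2)}\le C
\]
uniformly in $n$, and likewise for $A$. By Cauchy's theorem for bounded
analytic functions, $\int_{k_1}^{k_2}A_n$ equals the integral of $A_n$ along
the other three sides, where $A_n\to A$ pointwise. Dominated convergence and
\eqref{R} give $\int_{k_1}^{k_2}R_n\to\int_{k_1}^{k_2}R$. Negative intervals
follow by symmetry. This suffices, since $|R_n|\le1$ and step functions are
dense in $L^1$.
\end{proof}

\section{The IST for step-type initial data}\label{sec4}

\subsection{Properties of the IST Hankel operator}

We begin with an estimate for smooth data which involves no decay at $-\infty$.

\begin{proposition}\label{bounds}
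Let $p\in\Q_0$ and $\rho((0,h])\le N$. For $x\ge x_0$ and $t$ in a compact set
$J\subset(0,\infty)$,
\[
|F(x,t)|\le C\langle x\rangle^{7/4-\alpha},\qquad
|\partial_x^mF(x,t)|\le C\langle x\rangle^{m/2+1/4-\alpha}\quad(1\le m\le5),
\]
where $C$ depends only on $\Q$, $N$, $x_0$ and $J$.
\end{proposition}

\begin{proof}
Let $F_0=F(\cdot,0)$. At $t=0$ and $y=0$, equation \eqref{march} and its
$x$-derivative read
\begin{align*}
F_0(x)&=-\int_x^\infty p-\int_0^\infty B(x,z)F_0(x+z)\,dz,\\
F_0'(x)&=p(x)-\int_0^\infty\partial_xB(x,z)F_0(x+z)\,dz
-\int_0^\infty B(x,z)F_0'(x+z)\,dz.
\end{align*}
Let $x\ge a$ and take suprema over $[x,\infty)$, which are finite. By
\eqref{small} the last term of each line can be absorbed on the left. We get
\begin{equation}\label{F0}
\begin{aligned}
\sup_{[x,\infty)}|F_0|&\le2\eta(x)\le Cx^{1-\alpha},\\
\sup_{[x,\infty)}|F_0'|&\le2Mx^{-\alpha}+8\eta(x)^2\le Cx^{-\alpha}.
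\end{aligned}
\end{equation}

Let $E(r)=(3t)^{-1/3}\operatorname{Ai}((3t)^{-1/3}r)$. We use the following
standard facts \cite[Chapter 9]{DLMF}. Convolution with $E$ multiplies the
Fourier mode $e^{2ikx}$ by $e^{8ik^3t}$ and the exponential $e^{-2sx}$, $s>0$,
by $e^{8s^3t}$. Moreover, for $t\in J$, $j\ge0$ and any $c>0$,
\begin{equation}\label{airy}
|E^{(j)}(-r)|\le C_j\langle r\rangle^{j/2-1/4}\quad(r\ge0),\qquad
|E^{(j)}(r)|\le C_{j,c}\,e^{-cr}\quad(r\in\R).
\end{equation}
In view of \eqref{F}, $F(\cdot,t)=E*F_0$. Fix a smooth $\chi$ equal to $0$ on
$(-\infty,a]$ and to $1$ on $[a+1,\infty)$. Then
\begin{equation}\label{split}
\partial_x^mF(x,t)=\int F_0\theta+\big(E^{(m)}*(\chi F_0)\big)(x),\qquad
\theta(z)=(1-\chi(z))E^{(m)}(x-z).
\end{equation}

The function $\theta$ vanishes for $z\ge a+1$, and
$|\theta(z)|+|\theta'(z)|\le Ce^{-(2h+1)(x-z)}$ by \eqref{airy}. Using
\eqref{F}, $|R|\le1$ and
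$\|\widehat\theta\|_1\le C(\|\theta\|_2+\|\theta'\|_2)$, we find
\[
\Big|\int F_0\theta\Big|\le\frac1\pi\|\widehat\theta\|_1
+2N\max_{0\le s\le h}|\widehat\theta(is)|\le Ce^{-(2h+1)x}.
\]

For the second term of \eqref{split}, suppose that
$|\phi(z)|\le C\langle z\rangle^{-\beta}$ on $\R$ with $\beta>j/2+3/4$. For
$x\ge x_0$, \eqref{airy} gives
\begin{align*}
|(E^{(j)}*\phi)(x)|
&\le C\int_0^\infty\frac{\langle r\rangle^{j/2-1/4}\,dr}{(\langle x\rangle+r)^\beta}
+C\int_0^\infty\frac{e^{-r}\,dr}{\langle x-r\rangle^\beta}\\
&\le C\langle x\rangle^{j/2+3/4-\beta}.
\end{align*}
(Split the first integral at $r=\langle x\rangle$, and use
$\langle x\rangle\le\langle r\rangle\langle x-r\rangle$ in the second.) For
$m=0$ take $\phi=\chi F_0$, $j=0$, $\beta=\alpha-1$. For $1\le m\le5$ integrate
by parts once and take $\phi=(\chi F_0)'$, $j=m-1$, $\beta=\alpha$. Both
choices are admissible by \eqref{F0} and $\alpha>11/4$.
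\end{proof}

\begin{theorem}\label{props}
Let $p\in\Q$ have the symbol $\varphi_{x,t}$, and let $p_n\in\Q_0$ tend to $p$.
Put $f^n_{x,t}=F_n(x+\cdot,t)$. There are functions $f_{x,t}\in X$, $x\in\R$,
$t>0$, such that:
\begin{enumerate}
\item $\partial_x^mf^n_{x,t}\to\partial_x^mf_{x,t}$ in $X$ for $0\le m\le4$,
and $\Gamma_{f^n_{x,t}}\to\Gamma_{f_{x,t}}$ in trace norm, locally uniformly in
$(x,t)$;
\item $1+\Gamma_{f_{x,t}}$ is positive and invertible;
\item $\HH(\varphi_{x,t})$ is unitarily equivalent to $\Gamma_{f_{x,t}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{weak} the masses of $\rho_n$ are bounded, so
Proposition \ref{bounds} holds uniformly in $n$. Since
$\partial_tF_n=-\partial_x^3F_n$, the sequence $F_n$ is locally bounded and
equicontinuous on $\R\times(0,\infty)$. By \eqref{F} and Proposition
\ref{weak}, any locally uniform limit $F$ of a subsequence satisfies
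\begin{equation}\label{Fweak}
\int F(x+y,t)\theta(y)\,dy=\frac1\pi\int_\R\xi_{x,t}R\,\widehat\theta\,dk
+2\int\xi_{x,t}(is)\widehat\theta(is)\,d\rho(s)
\end{equation}
for all $\theta\in C_0^\infty(\R)$. This determines $F$. By the
Arzel\`a-Ascoli theorem, $F_n\to F$ locally uniformly. We set
$f_{x,t}=F(x+\cdot,t)$.

On a unit interval one has
$\|\phi^{(m)}\|_\infty\le\varepsilon\|\phi^{(5)}\|_\infty
+C_\varepsilon\|\phi\|_\infty$ for $m\le4$ and any $\varepsilon>0$. Applied to
$F_n-F_{n'}$, this shows that $\partial_x^mF_n\to\partial_x^mF$ locally
uniformly for $m\le4$. By Proposition \ref{bounds}, for $(x,t)$ in a compact
set and $y\ge0$,
\[
|\partial_x^mF_n(x+y,t)|\le C\langle y\rangle^{9/4-\alpha}\quad(m\le4),\qquad
\langle y\rangle^2|\partial_xF_n(x+y,t)|\le C\langle y\rangle^{11/4-\alpha}.
\]
As $\alpha>13/4$, the first majorant is integrable and tends to zero, and the
second is square integrable. Dominated convergence and Proposition \ref{trace}
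give (1).

(2) Let $v_1,v_2\in C_0^\infty(0,\infty)$ be real. With $\theta=v_1*v_2$,
\eqref{Fweak} becomes
\begin{equation}\label{form}
\langle\Gamma_{f_{x,t}}v_1,v_2\rangle
=\frac1\pi\int_\R\xi_{x,t}R\,\widehat v_1\widehat v_2\,dk
+2\int(\xi_{x,t}\widehat v_1\widehat v_2)(is)\,d\rho(s).
\end{equation}
For $v_1=v_2=v$ the last term is nonnegative, and the one before it is at least
$-\|v\|_2^2$ because $|R|\le1$. Thus $1+\Gamma_{f_{x,t}}\ge0$ for all $x$, and
Proposition \ref{shift} applies to $G=F(\cdot,t)$.

(3) Suppose also that $\int v_1=0$. Such $v_1$ still span a dense subspace of
$L^2(0,\infty)$. Now $\widehat v_1(0)=0$ and $|s+ik|\ge|k|$, so
$\varphi_{x,t}\widehat v_1\in L^2$ and Fubini's theorem applies below. By the
residue theorem,
\[
\int_\R\frac{\widehat v_1(k)\widehat v_2(k)}{s+ik}\,dk
=2\pi\,\widehat v_1(is)\widehat v_2(is),\qquad s>0.
\]
Hence the right side of \eqref{form} equals
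\[
\frac1\pi\int_\R\varphi_{x,t}\widehat v_1\widehat v_2\,dk
=\frac1\pi\langle\HH(\varphi_{x,t})\widehat v_1,\widehat v_2\rangle.
\]
Since $v\mapsto\pi^{-1/2}\widehat v$ is a unitary map of $L^2(0,\infty)$ onto
$H^2_+$, this proves (3).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
Let $p\in\Q$, let $p_n\in\Q_0$ tend to $p$, and let $u^n$ be the KdV solution
with data $p_n$. By Theorem \ref{props}, $\HH(\varphi_{x,t})$ is trace class
and $1+\HH(\varphi_{x,t})$ is positive and invertible. In particular its
determinant is positive.

Put $w_n=\Lambda(f^n_{x,t})$ and $w=\Lambda(f_{x,t})$. By the chain rule and
$\partial_tf^n=-\partial_x^3f^n$, each of the quantities $\partial_x^mw_n$
($0\le m\le4$) and $\partial_t\partial_xw_n$ is a fixed continuous function of
\[
(f^n_{x,t},\partial_xf^n_{x,t},\dots,\partial_x^4f^n_{x,t})\in X_0\times X^4.
\]
By parts (1) and (2) of Theorem \ref{props}, these arguments converge locally
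uniformly to a continuous map with values in $X_0\times X^4$. So the quantities
themselves converge locally uniformly. Since $u^n=-\partial_xw_n$ by
Proposition \ref{dyson}, we conclude that
\begin{equation}\label{conv}
u^n\to U[p]:=-\partial_xw\quad
\text{locally uniformly, with the derivatives \eqref{jet}.}
\end{equation}
Hence $U[p]$ is a classical solution of the KdV equation.

Proposition \ref{dyson} also gives
\[
2\log\det(1+\Gamma_{f^n_{x,t}})-2\log\det(1+\Gamma_{f^n_{0,t}})
=\int_0^xw_n(y,t)\,dy.
\]
The determinant is continuous in trace norm. Letting $n\to\infty$ and
differentiating twice, we obtain
\[
U[p]=-2\partial_x^2\log\det\left(1+\HH(\varphi_{x,t})\right).
\]
In particular $U[p]$ does not depend on the sequence $p_n$. For $p=q$ this
proves the assertions about $u=U[q]$.

For $p=q_b$ the approximations \eqref{mollify} converge in $L^2$. So
$u^n(\cdot,t)\to u_b(\cdot,t)$ in $L^2$, and \eqref{conv} shows that
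$u_b=U[q_b]$ for $t>0$.

Finally, let $b_n\to-\infty$ and let $K\subset\R\times(0,\infty)$ be compact.
Write $\|\cdot\|_K$ for the sum of the supremum norms of the five functions
\eqref{jet} on $K$. By \eqref{conv}, applied to $q_{b_n}$, we can choose
$p_n\in\Q_0$, with KdV solution $u^n$, so that
\[
\|p_n-q_{b_n}\|_{L^1(-n,n)}<1/n,\qquad\|u^n-u_{b_n}\|_K<1/n.
\]
Then $p_n\to q$ in $\Q$, and \eqref{conv}, applied to $q$, gives
$\|u^n-u\|_K\to0$. Therefore $\|u_{b_n}-u\|_K\to0$.
\end{proof}

\begin{remark}
The last paragraph applies to any convergent sequence in $\Q$. Thus $U[p]$
depends continuously on $p\in\Q$, and $u$ is the same for every way of
approximating $q$ within $\Q$.
\end{remark}

\begin{remark}
Compactness is essential in Proposition \ref{shift}. For a Dirichlet wall at
$t=0$ one has $R=-1$, $\rho=0$ and $(\mathbb{M}v)(y)=v(y)-v(-y)$. This operator
is nonnegative and annihilates all even functions.
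\end{remark}

\section{Conclusions}\label{sec5}

The left tail of $q$ enters our estimates only through the facts that $|R|\le1$
and that $\rho$ is a finite positive measure on $(0,h]$. Neither the type of
the spectrum nor the size of the set where $|R|=1$ plays a role. The right tail
supplies \eqref{F0}, and $\alpha>13/4$ makes four derivatives of the Marchenko
kernel integrable at $+\infty$.

Theorem \ref{MainThm} contains the main theorem of \cite{Ryb18}. It neither
contains nor follows from the theorem of \cite{GR20}, which admits locally
unbounded data but requires $\alpha>7/2$ on the scale of powers. As in those
two papers, $u$ is attached to $q$ by the limit $b\to-\infty$, and we make no
claim about its behavior as $t\to0$. We do not know the optimal value of
$\alpha$.

\end{document}
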